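\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theor}{Theorem}[section]
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{corol}[theor]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theor]{Definition}
\newtheorem{quest}[theor]{Question}
\newtheorem*{claim}{Claim}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\supp}{supp}
\newcommand{\Poset}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\U}{\mathcal U}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathfrak M}
\newcommand{\rest}{{\restriction}}

\title[P-measures without nowhere dense ultrafilters]{P-measures in the Silver model and in a model with no nowhere dense ultrafilters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
It is shown to be consistent that there is a P-measure but there are no nowhere dense ultrafilters. The measure can be taken to be a medial limit extending asymptotic density. Such a measure also exists after any number of Silver reals are added to a model of the Continuum Hypothesis, either by a countable support iteration or by a countable support product. This answers a question of Borodulin-Nadzieja, Cancino-Manr\'iquez and Morawski.
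\end{abstract}
\maketitle

\section{Introduction}\label{intro}

Since Shelah showed that P-points need not exist \cite{PIF}, much work has gone into finding out which parts of their definition can survive without them. There are two natural ways to weaken the notion. One can keep the ultrafilter and ask less of it, or one can keep the closure under pseudo-intersections and allow values other than $0$ and $1$. The following are the best known notions obtained in these two ways. All ultrafilters in this paper are non-principal, and a \emph{measure on $\omega$} is a finitely additive probability measure on $\mathcal P(\omega)$ that vanishes on finite sets.

\begin{defin}
An ultrafilter $\U$ on $\omega$ is \emph{nowhere dense} if for each $F:\omega\to2^\omega$ there is $Y\in\U$ such that $F[Y]$ is nowhere dense. A measure $\mu$ on $\omega$ is a \emph{P-measure} if every decreasing sequence $\{Y_n\}_{n\in\omega}$ of subsets of $\omega$ has a pseudo-intersection $Y$ with $\mu(Y)=\inf_n\mu(Y_n)$.
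\end{defin}

A P-point is a nowhere dense ultrafilter \cite{Baum} and, viewed as a two-valued measure, it is a P-measure. Neither weakening can be obtained in $\mathrm{ZFC}$. Mekler \cite{Mekler} proved this for P-measures and Shelah \cite{ShNWD} for nowhere dense ultrafilters. Raghavan and Stepr\=ans \cite{RS} later simplified Shelah's forcing so that it has the Sacks Property, and showed that a weak form of selectivity is compatible with the absence of nowhere dense ultrafilters.

Whether the existence of a P-measure implies that of a P-point was an open problem for a long time; see \cite{Mekler,BFPR}. Borodulin-Nadzieja, Cancino-Manr\'iquez and Morawski \cite{BCM} showed that it does not. They add random reals to a model with a carefully chosen P-point, which then extends to a P-measure by \cite{BS}. This method cannot remove the nowhere dense ultrafilters: adding many random reals makes $\mathrm{cof}(\mathcal M)=\mathfrak c$, and then such ultrafilters exist by a theorem of Brendle \cite{Brendle}.

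The question that motivated \cite{BCM}, and was left open there, is whether there is a P-measure in the Silver model. Chodounsk\'y and Guzm\'an \cite{CG} had shown that this model has no P-points, and a short proof for products appears in \cite{CGV}. The partial results of \cite{BCM} are all negative. For instance, the usual measures derived from ultrafilters cannot be extended to P-measures once countably many Silver reals have been added.

The measures to be used here are of a different kind. A measure on $\omega$, regarded as a functional $L$ on $[0,1]^\omega$, is a \emph{medial limit} if $L$ is universally measurable and
\[
L\left(\left\langle\textstyle\int x(n)\,dm(x)\right\rangle_{n\in\omega}\right)=\int L\,dm
\]
for every Borel probability measure $m$ on $[0,1]^\omega$. Mokobodzki \cite{Meyer} and Christensen \cite{Chr} constructed medial limits from the Continuum Hypothesis, and Larson \cite{Larson} showed that they need not exist.

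There are two main results. In \S\ref{meas} a property of forcing is isolated under which Mokobodzki's construction, carried out in the ground model, yields a P-measure in the extension. Iterations and products of Silver forcing have this property, so the question of \cite{BCM} has a positive answer (Corollary~\ref{silver}). The stronger separation is proved in \S\ref{nwd}: \emph{it is consistent that there are no nowhere dense ultrafilters and yet there is a medial limit which is a P-measure and extends asymptotic density} (Corollary~\ref{main}). This needs a new forcing for destroying nowhere dense ultrafilters. Its classes and its fusion argument are adapted from \cite{ShNWD} and \cite{RS}. What is new is that the part of a condition which is negligible for the ultrafilter may vary with the rest, in a way that keeps the generic object typical for a measure.

\section{Preserving a P-measure}\label{meas}

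\subsection{Convex sequences}
Subsets of $\omega$ are identified with their characteristic functions. Let $\Pi$ be the set of finitely supported probability measures on $\omega$ with rational values. For $\pi\in\Pi$ and $x\in[0,1]^\omega$ write $\pi(x)=\sum_n\pi(\{n\})x(n)$.

\begin{defin}
For $\nu,\nu'\in\Pi^\omega$ define $\nu'\le\nu$ if, for each $j$, all but finitely many $\nu'_k$ are rational convex combinations of $\{\nu_i\}_{i\ge j}$. Let $\Conv(\nu)$ be the Borel set of those $x\in[0,1]^\omega$ for which $\lim_k\nu_k(x)$ exists.
\end{defin}

This relation is transitive. If $\nu'\le\nu$ then $\Conv(\nu)\subseteq\Conv(\nu')$, and the two limits agree on $\Conv(\nu)$. The next lemma is the heart of Mokobodzki's construction \cite{Meyer}.

\begin{lemma}\label{moko}
Every countable decreasing sequence in $\Pi^\omega$ has a lower bound. For every $\nu\in\Pi^\omega$ and every Borel probability measure $m$ on $[0,1]^\omega$ there is $\nu'\le\nu$ such that $m(\Conv(\nu'))=1$.
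\end{lemma}
\begin{proof}
Given a decreasing sequence $\{\nu^n\}_{n\in\omega}$, let $\nu'_k$ be a term of $\nu^k$ so far out that, for each $n\le k$, it is a rational convex combination of $\{\nu^n_i\}_{i\ge k}$. Then $\nu'$ is a lower bound.

For the second statement, the functions $x\mapsto\nu_k(x)$ are bounded in $L^2(m)$ and so have a weak cluster point $f$. By Mazur's Theorem there is a rational convex combination $\nu'_k$ of $\{\nu_i\}_{i\ge k}$ within distance $2^{-k}$ of $f$ in $L^2(m)$. These converge almost everywhere.
\end{proof}

\begin{defin}
A \emph{Mokobodzki sequence} is a decreasing sequence $\{\nu^\alpha\}_{\alpha\in\omega_1}$ in $\Pi^\omega$ such that
\begin{itemize}
\item $\nu^0_k$ is the uniform measure on $\{0,\dots,k\}$;
\item for each Borel probability measure $m$ on $[0,1]^\omega$ there is $\alpha$ with $m(\Conv(\nu^\alpha))=1$.
\end{itemize}
\end{defin}

By Lemma~\ref{moko} such a sequence exists under the Continuum Hypothesis.

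\begin{lemma}\label{getmeasure}
If there is a Mokobodzki sequence then there is a medial limit which is a P-measure and extends asymptotic density.
\end{lemma}
\begin{proof}
Considering point masses shows that each $x\in[0,1]^\omega$ belongs to $\Conv(\nu^\alpha)$ for all large $\alpha$. Let $L(x)=\lim_k\nu^\alpha_k(x)$ for any such $\alpha$. Then $L$ is the integral with respect to its restriction $\mu$ to $\mathcal P(\omega)$, and $\mu$ is a measure on $\omega$. It extends asymptotic density by the choice of $\nu^0$. Given $m$, the function $L$ agrees $m$-almost everywhere with the limit of the continuous affine functions $\nu^\alpha_k$, for some $\alpha$. By dominated convergence $L$ is a medial limit.

Now let $\{Y_n\}_{n\in\omega}$ be decreasing, and choose $\alpha$ such that every $Y_n$ is in $\Conv(\nu^\alpha)$. Choose an increasing sequence $\{k_n\}_{n\in\omega}$ such that $\nu^\alpha_k(Y_n)\ge\mu(Y_n)-2^{-n}$ for all $k\ge k_n$. The set
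\[
Y=\bigcup_{n\in\omega}\ \bigcup_{k_n\le k<k_{n+1}}Y_n\cap\supp(\nu^\alpha_k)
\]
is a pseudo-intersection of the $Y_n$, so $\mu(Y)\le\inf_n\mu(Y_n)$. On the other hand,
\[
\mu(Y)\ge\liminf_k\nu^\alpha_k(Y)\ge\inf_n\mu(Y_n).\qedhere
\]
\end{proof}

\subsection{The Measure Property}
Borel sets of the ground model will always be reinterpreted in generic extensions by means of their codes.

\begin{defin}
A partial order $\Poset$ has the \emph{Measure Property} if for each $p\in\Poset$ and each name $\dot r$ for an element of $2^\omega$ there is a Borel probability measure $m$ on $2^\omega$ such that, for every Borel set $B$ with $m(B)=1$, some $q\le p$ forces that $\dot r\in B$.
\end{defin}

By the Borel isomorphism theorem, $2^\omega$ can be replaced here by any Polish space. Random forcing is the obvious example, and the next proof parallels the treatment of universally measurable sets in random extensions in \cite{LNS}.

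\begin{theor}\label{pres}
If $\Poset$ preserves $\omega_1$ and has the Measure Property, then every Mokobodzki sequence of the ground model remains one after forcing with $\Poset$.
\end{theor}
\begin{proof}
Let $p\in\Poset$ and let $\dot m$ name a point of the Polish space of Borel probability measures on $[0,1]^\omega$. Let $\mathbf m$ be the measure on this space which the Measure Property provides for $p$ and $\dot m$, and let $\bar m=\int m\,d\mathbf m(m)$. Choose $\alpha$ such that $\bar m(\Conv(\nu^\alpha))=1$. The Borel set $\{m\mid m(\Conv(\nu^\alpha))=1\}$ then has $\mathbf m$-measure $1$, and so some $q\le p$ forces $\dot m$ to belong to it.
\end{proof}

Both verifications of the Measure Property will rest on the next lemma. It says that a closed set of positive measure contains a whole orbit of any small enough family of transformations acting far enough out.

\begin{lemma}\label{orbit}
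Let $T=\prod_nT_n$ be a product of non-empty finite sets, and let $\lambda$ be the product of their uniform measures. Let $C\subseteq T$ be closed with $\lambda(C)>0$, and let $\{g_i\}_{i\in\omega}$ be positive integers. Then there are integers $\{M_i\}_{i\in\omega}$ with the following property. Suppose that for each $i$
\begin{itemize}
\item $\Gamma_i$ is a set of at most $g_i$ measure preserving homeomorphisms of $T$ which contains the identity;
\item no member of $\Gamma_i$ changes any coordinate below $M_i$.
\end{itemize}
Then there is $y\in T$ such that $\gamma_i\circ\dots\circ\gamma_0(y)\in C$ for all $i$ and all choices of $\gamma_j\in\Gamma_j$.
\end{lemma}
\begin{proof}
Let $C_i$ be the set of points which agree below $M_i$ with some point of $C$. Since $C$ is closed, $M_i$ can be chosen so large that
\[
g_0\cdots g_i\,\lambda(C_i\setminus C)\le2^{-i-2}\lambda(C).
\]
Let $E_0=C$ and let $E_{i+1}$ be the set of $y$ such that $\gamma_i\circ\dots\circ\gamma_0(y)\in C$ for all choices of $\gamma_j\in\Gamma_j$. These sets decrease. If $y\in E_i\setminus E_{i+1}$ then some $\gamma_i\circ\dots\circ\gamma_0(y)$ lies outside $C$. It lies in $C_i$, because $\gamma_i$ has been applied to a point of $C$. Hence $\lambda(E_i\setminus E_{i+1})\le2^{-i-2}\lambda(C)$, and so $\bigcap_iE_i$ has positive measure.
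\end{proof}

\subsection{Application to the Silver model}
Silver forcing consists of the partial functions from $\omega$ to $2$ with co-infinite domain, ordered by extension. The integers outside the domain of a condition will be called its \emph{free places}.

\begin{lemma}\label{silverMP}
Every countable support iteration and every countable support product of Silver forcing has the Measure Property.
\end{lemma}
\begin{proof}
Let $p$ and $\dot r$ be given. For a condition $q$ and a coordinate $\beta$, let $\dot z^q(\beta,i)$ name the value of the $\beta$-th generic real at the $i$-th free place of $q(\beta)$. The usual fusion argument, as in \cite{BL}, gives $q\le p$, a non-empty countable set $a\supseteq\supp(q)$ and a continuous $\varphi:2^{a\times\omega}\to2^\omega$ such that
\[
q\Vdash\dot r=\varphi(\dot z^q\rest(a\times\omega)).
\]
To recall it, at step $n$ one has a finite set of coordinates and runs through the finitely many ways of filling the first $n$ free places at those coordinates. For each of these one extends the condition to decide $\dot r\rest n$, and then makes those places free again.

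Let $m$ be the image under $\varphi$ of the uniform measure on $2^{a\times\omega}$. If $m(B)=1$, take a closed set $C\subseteq\varphi^{-1}(B)$ of positive measure. Enumerate $a\times\omega$ in order type $\omega$ and apply Lemma~\ref{orbit} with $g_i=2$. Choose distinct coordinates $c_i\in a\times\omega$, with $c_i$ not among the first $M_i$, so that each $\{\beta\}\times\omega$ contains infinitely many of them. Let $\Gamma_i$ consist of the identity and the map changing the bit at $c_i$.

The lemma gives a point $y$. Since $C$ is closed, it contains every point which agrees with $y$ outside $\{c_i\}_{i\in\omega}$. Extend $q$ to $q'$ by filling the $j$-th free place of $q(\beta)$ with $y(\beta,j)$ whenever $(\beta,j)\in(a\times\omega)\setminus\{c_i\}_{i\in\omega}$. Infinitely many free places remain at every coordinate, so $q'$ is a condition. It forces that $\dot z^q\rest(a\times\omega)\in C$ and hence, by absoluteness, that $\dot r\in B$.
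\end{proof}

These partial orders are proper, so Theorem~\ref{pres} and Lemma~\ref{getmeasure} give the first main result.

\begin{corol}\label{silver}
Assume the Continuum Hypothesis. After forcing with a countable support iteration or product of any number of copies of Silver forcing, there is a medial limit which is a P-measure and extends asymptotic density. In particular, there is a P-measure in the Silver model.
\end{corol}

By \cite{CG,CGV} it follows that such a measure can exist when there are no P-points and the continuum is arbitrarily large.

\section{A model with no nowhere dense ultrafilters}\label{nwd}

\subsection{Definition of the partial order}
Fix an ultrafilter $\U$ on $\omega$. The generic object will be a point of the compact space $X=(2^\omega)^\omega$. Let $W=\prod_{n\in\omega}2^n$, so that an element of $W$ chooses one string of each length.

\begin{defin}\label{poset}
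A \emph{frame} is a function $d:\omega\to\omega$ such that $d(k)\le k$ for all $k$ and no fibre of $d$ belongs to $\U$. Write $d'\sqsubseteq d$ if $d'=e\circ d$ for some $e:\omega\to\omega$ such that $e(n)\le n$ for all $n$. Let $d^{[n]}$ be the frame obtained from $d$ by replacing all values below $n$ with $0$.

A point $F\in X$ \emph{realizes $w\in W$ along $d$} if $w(d(k))\subseteq F(k)$ for all $k$. A set $K\subseteq X$ is \emph{$d$-full} if each $w\in W$ is realized along $d$ by some $F\in K$.

Let $\Q(\U)$ consist of the pairs $(K,d)$ such that $d$ is a frame and $K$ is closed and $d$-full. Define $(K',d')\le(K,d)$ if $K'\subseteq K$ and $d'\sqsubseteq d$.
\end{defin}

Thus a condition is able to place any common string of length $n$ at the beginning of $F(k)$, for all $k$ in the fibre $d^{-1}\{n\}$. It makes no promise about how the other bits of $F$ depend on these strings.

\begin{lemma}\label{basic}
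Let $(K,d)\in\Q(\U)$.
\begin{enumerate}
\item If $d'\sqsubseteq d$ is a frame then $(K,d')\in\Q(\U)$.
\item If $L\subseteq X$ is closed then there is $(K',d')\le(K,d)$ such that either $K'\subseteq L$ or $K'\cap L=\varnothing$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), let $d'=e\circ d$ and $w'\in W$. Choose $w\in W$ with $w(n)\supseteq w'(e(n))$ for all $n$. A point realizing $w$ along $d$ realizes $w'$ along $d'$.

For (2), if $K\cap L$ is $d$-full then $(K\cap L,d)$ will do. Otherwise some $w$ is realized along $d$ by no point of $K\cap L$. By compactness there is $n$ such that
\[
K'=\{F\in K\mid w(d(k))\subseteq F(k)\text{ whenever }d(k)<n\}
\]
is disjoint from $L$. This set is $d^{[n]}$-full.
\end{proof}

Applying (2) to clopen sets shows that, for a generic filter $G$, exactly one point $F_G$ belongs to $K$ for all $(K,d)\in G$. It also follows that if $L$ is a closed set of the ground model and $F_G\in L$, then $K\subseteq L$ for some $(K,d)\in G$.

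\subsection{Properties of the partial order}
The fusion construction offers a choice at each stage. One may either prescribe a string on a new class of integers, or use that class to enter a dense set. The second option is denoted by $*$.

\begin{defin}\label{tree}
Let $A_n=2^n\cup\{*\}$ and $A=\prod_nA_n$. Give $*$ probability $1/2$ in $A_n$, give each string probability $2^{-n-1}$, and let $\lambda_A$ be the product measure on $A$.

Let $p\in\Q(\U)$ and let $\{D_n\}_{n\in\omega}$ be dense open sets. A \emph{fusion tree} for these consists of sets $Z_n\subseteq\omega$, frames $d_n$, and conditions $p_s=(K_s,d_n)$ for $s\in\prod_{j<n}A_j$. Writing $Z_{<n}=\bigcup_{j<n}Z_j$, the following are required for all $n$ and all $s$ of length $n$:
\begin{enumerate}
\item $p_\varnothing=p$, and $p_{s^\frown a}\le p_s$ for all $a\in A_n$;
\item $d_n(k)=0$ for $k\in Z_{<n}$, and $d_n(k)\ge n$ for $k\notin Z_{<n}$;
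\item $Z_n\notin\U$ is a union of fibres of $d_n$ and is disjoint from $Z_{<n}$;
\item if $a\in2^n$, $F\in K_{s^\frown a}$ and $k\in Z_n$ then $a\subseteq F(k)$;
\item $p_{s^\frown*}\in D_n$.
\end{enumerate}
\end{defin}

\begin{lemma}\label{treeexists}
Fusion trees exist. Moreover, level $n+1$ can be constructed from level $n$ and $D_n$ alone. So if a countable elementary submodel contains $\U$, $p$ and each $D_n$, then all the $p_s$ can be chosen in it.
\end{lemma}
\begin{proof}
Suppose that level $n$ has been constructed, and list the sequences of length $n$ as $s_1,\dots,s_r$. Let $d^0=d_n$. For $i=1,\dots,r$ in turn, extend the condition $(K_{s_i},d^{i-1})$ to some $(K_{s_i^\frown*},d^i)\in D_n$. Put
\[
Z_n=\{k\notin Z_{<n}\mid d^r(k)\le n\}\qquad\text{and}\qquad d_{n+1}=(d^r)^{[n+1]}.
\]
Then (2) holds for $n+1$ and (3) holds for $n$. Condition (5) holds because $D_n$ is open.

For $a\in2^n$ let
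\[
K_{s^\frown a}=\{F\in K_s\mid a\subseteq F(k)\text{ for all }k\in Z_n\}.
\]
It remains to check that this set is $d_{n+1}$-full. Given $w\in W$, choose $w'\in W$ as follows. If the non-empty fibre $d_n^{-1}\{j\}$ is contained in $Z_n$, then $j\ge n$; let $w'(j)$ extend $a$. If it is disjoint from $Z_{<n+1}$, then $d_{n+1}$ has a constant value $j'\le j$ on it; let $w'(j)$ extend $w(j')$. Any $F\in K_s$ realizing $w'$ along $d_n$ belongs to $K_{s^\frown a}$ and realizes $w$ along $d_{n+1}$.
\end{proof}

The next lemma is the main point of the construction. It says that every closed subset of $A$ of positive measure leaves enough freedom on a set in the ultrafilter, whatever the ultrafilter may be.

\begin{lemma}\label{perm}
Let $C\subseteq A$ be closed with $\lambda_A(C)>0$, let $\mathcal V$ be an ultrafilter on $\omega$, and let $\{b_i\}_{i\in\omega}$ be integers. Then there are an increasing sequence of integers $N_i\ge b_i$, a function $e:\omega\to\omega$ and a map $w\mapsto z^w$ from $W$ to $C$ such that:
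\begin{enumerate}[label=(\alph*)]
\item $e(n)\le n$ for all $n$, and no fibre of $e$ belongs to $\mathcal V$;
\item if $e(n)>0$ then $z^w(n)$ is a string extending $w(e(n))$;
\item $z^w\rest N_{i+1}$ depends only on $w\rest i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $T=\prod_n2^{n+1}$. Define $\rho:T\to A$ coordinatewise by $0^\frown a\mapsto a$ and $1^\frown a\mapsto*$. Then $\rho$ carries the uniform measure to $\lambda_A$. Apply Lemma~\ref{orbit} to $\rho^{-1}(C)$ with $g_i=(2^i)!$, and choose increasing $N_i\ge\max(M_i,b_i,i)$.

A permutation $\pi$ of the set $2^i$ of strings of length $i$ acts on $T$ as follows. For each $n\in[N_i,N_{i+1})$ it replaces the first $i$ bits of the $n$-th coordinate by their image under $\pi$, and it changes nothing else. Let $\Gamma_i$ be the set of these maps. They preserve the measure, so Lemma~\ref{orbit} gives a point $y$. Since $\rho^{-1}(C)$ is closed, it contains $\vec\pi(y)$ for every sequence $\vec\pi=\{\pi_i\}_{i\in\omega}$ of permutations, acting simultaneously.

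Let $u\in2^\omega$ be the $\mathcal V$-limit of the strings $y(n)$, so that $\{n\mid u\rest j\subseteq y(n)\}\in\mathcal V$ for each $j$. For a string $v$ let $j(v)$ be the length of the longest common initial segment of $v$ and $u$. Let $e(n)=0$ for $n<N_0$, and let
\[
e(n)=\max\bigl(j(y(n)\rest i)-1,\,0\bigr)\qquad\text{for }N_i\le n<N_{i+1}.
\]
Then $e(n)\le n$. If $n\ge N_j$ and $u\rest j\subseteq y(n)$ then $e(n)\ge j-1$. Hence (a) holds.

Given $w\in W$ and $i$, it will be shown that there is a permutation $\pi_i$ of $2^i$ such that
\[
\pi_i(v)\supseteq0^\frown w(j(v)-1)\qquad\text{for all }v\in2^i\text{ with }j(v)\ge2.
\]
Assign values to these $v$ in decreasing order of $j(v)$. There are exactly $2^{i-j}$ strings $v\in2^i$ with $j(v)\ge j$. So when a string with $j(v)=j$ is reached, fewer than $2^{i-j}$ values have been used. The string $0^\frown w(j-1)$ has length $j$ and therefore has $2^{i-j}$ extensions in $2^i$, one of which is still available. Extend the resulting injection to a permutation. Only $w\rest i$ has been consulted, so $\pi_i$ can be chosen to depend only on $w\rest i$.

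Now $z^w=\rho(\vec\pi(y))$ belongs to $C$ and satisfies (b) and (c).
\end{proof}

\begin{theor}\label{attain}
Let $\{p_s\}$ be a fusion tree for $p$. Let $C\subseteq A$ be closed with $\lambda_A(C)>0$, and let $\{b_i\}_{i\in\omega}$ be integers. Then there are $q\le p$, a closed set $C'\subseteq C$ and increasing integers $N_i\ge b_i$ such that
\[
q\Vdash(\exists z\in C')(\forall n)\ p_{z\rest n}\in\dot G
\]
and the elements of $C'$ have at most $2^{i^2}$ different restrictions to $N_{i+1}$.
\end{theor}
\begin{proof}
If $k\notin Z_{<n}$ then $n\le d_n(k)\le k$, so the $Z_n$ partition $\omega$. Define a frame $d_\infty$ by setting $d_\infty(k)=n$ for $k\in Z_n$. For $j\ge n$ the set $Z_j$ is a union of fibres of $d_n$, and $j\le d_j\le d_n$ on $Z_j$. It follows that $d_\infty\sqsubseteq d_0$ and, more generally, that
\begin{equation}\label{frames}
d^{[n]}\sqsubseteq d_n\qquad\text{for every frame }d\sqsubseteq d_\infty\text{ and every }n.
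\end{equation}

Apply Lemma~\ref{perm} to $C$ and the image $\mathcal V$ of $\U$ under $d_\infty$. By (c), the set $C'=\{z^w\mid w\in W\}$ is closed and has the required number of restrictions. Let $d'=e\circ d_\infty$, which is a frame by (a), and let
\[
K'=\bigcap_{n\in\omega}\ \bigcup_{z\in C'}K_{z\rest n}.
\]
The unions are finite, so $K'$ is closed. To see that it is $d'$-full, let $w\in W$ and use compactness to choose $F\in\bigcap_nK_{z^w\rest n}$. If $k\in Z_n$ and $e(n)>0$ then
\[
w(d'(k))=w(e(n))\subseteq z^w(n)\subseteq F(k)
\]
by (b) and (4) of Definition~\ref{tree}. If $e(n)=0$ there is nothing to check. Hence $q=(K',d')$ is a condition below $p$.

Let $G$ be generic with $q\in G$. Then $F_G\in K'$, so by K\"onig's Lemma there is $z\in C'$ such that $F_G\in K_{z\rest n}$ for all $n$. Fix $n$. Some condition in $G$ has first coordinate contained in $K_{z\rest n}$. By (\ref{frames}), the conditions whose frame is $\sqsubseteq d_n$ are dense below $q$, so $G$ also contains one of these. A common extension of the two lies below $p_{z\rest n}$, and so $p_{z\rest n}\in G$.
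\end{proof}

Recall that $\Poset$ has the \emph{Sacks Property} if, whenever $p\Vdash\dot f:\omega\to\omega$ and $g:\omega\to\omega\setminus\{0\}$ tends to infinity, there are $q\le p$ and sets $S_n$ with $|S_n|\le g(n)$ such that $q\Vdash(\forall n)\ \dot f(n)\in S_n$.

\begin{corol}\label{sacks}
$\Q(\U)$ is proper and has the Sacks Property.
\end{corol}
\begin{proof}
Let $C$ be the set of $z\in A$ such that for each $n$ there is $j\in[n,2n+2)$ with $z(j)=*$. It is closed, and $\lambda_A(C)\ge1-\sum_n2^{-n-2}=1/2$.

Given a countable elementary submodel $\M$ and $p\in\M$, let $D_n$ be the intersection of the first $n+1$ dense open sets in $\M$. Take a fusion tree all of whose conditions are in $\M$. The condition which Theorem~\ref{attain} provides for $C$ is $\M$-generic.

Given $p$, $\dot f$ and $g$, take a fusion tree for the sets $D_n$ of conditions deciding $\dot f\rest(n+1)$. If $z\in C$ then $p_{z\rest(2n+2)}$ decides $\dot f(n)$. Choose $b_i$ such that $g(n)\ge2^{i^2}$ whenever $2n+2>b_i$, and apply Theorem~\ref{attain}. For each $n$, let $i$ be least such that $2n+2\le N_{i+1}$. Then $q$ leaves at most $2^{i^2}$ possible values for $\dot f(n)$. Either $i=0$ or $2n+2>b_i$, and in both cases $2^{i^2}\le g(n)$.
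\end{proof}

\subsection{Iterating the partial order}
A fusion tree built in a countable model depends only on that model, and not on how the ultrafilter behaves outside it. This makes it possible to run the usual proof that properness is preserved as a random process.

\begin{theor}\label{iter}
Let $\Poset_\kappa$ be a countable support iteration in which each iterand has the form $\Q(\dot\U_\alpha)$ for some $\Poset_\alpha$-name $\dot\U_\alpha$ for an ultrafilter. Then $\Poset_\kappa$ has the Measure Property.
\end{theor}
\begin{proof}
Let $p^*\in\Poset_\kappa$ and a name $\dot r$ be given. Fix a countable $\M\prec\mathsf H(\chi)$, for a large $\chi$, containing these and the iteration. Fix also an enumeration of $\M$ in order type $\omega$. The ordinals $\alpha,\beta,\gamma$ will range over $\M\cap(\kappa+1)$.

Let $\G_\alpha$ be the set of filters on $\Poset_\alpha\cap\M$ which meet every dense set belonging to $\M$. It is a $G_\delta$ subset of $\mathcal P(\Poset_\alpha\cap\M)$ and hence a Polish space. For $g\in\G_\alpha$ let $\M[g]$ be the corresponding generic extension of the transitive collapse of $\M$. A statement about given names holds in $\M[g]$ exactly when some member of $g$ forces it, so its truth is a Borel function of $g$.

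Suppose that $\alpha\le\beta$, $g\in\G_\alpha$, $p\in\Poset_\beta\cap\M$ and $p\rest\alpha\in g$. A Borel probability measure $m^\beta_{g,p}$ on $\G_\beta$ will be defined by recursion on $\beta$. It will depend on $g$ in a Borel way and will concentrate on the filters containing $p$. If $\beta=\alpha$ it is the point mass at $g$. Otherwise it is the distribution of the output of one of the following two processes.

\smallskip
\emph{The case $\beta=\gamma+1$.} Choose $g'\in\G_\gamma$ at random according to $m^\gamma_{g,p\rest\gamma}$. Use the enumeration of names to list the dense open subsets of $\Q(\U_\gamma)$ in $\M[g']$, and let $D_n$ be the intersection of the first $n+1$ of them. Construct a fusion tree for $p(\gamma)$ and these sets, building each level in $\M[g']$ and always using the first name that works. Then choose $z\in A$ at random according to $\lambda_A$. Almost surely $z$ takes the value $*$ infinitely often, and then the conditions $p_{z\rest n}$ generate an $\M[g']$-generic filter $h$. The output is $g'*h$. It is a Borel function of $(g',z)$.

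\smallskip
\emph{The case of a limit $\beta$.} Fix a sequence $\alpha=\beta_0<\beta_1<\cdots$ in $\M$ which is cofinal in $\M\cap\beta$. List the dense open subsets of $\Poset_\beta$ in $\M$ as $\{E_n\}_{n\in\omega}$. Let $g_0=g$ and $r_0=p$. Given $g_n\in\G_{\beta_n}$ and $r_n$ with $r_n\rest\beta_n\in g_n$, let $r_{n+1}$ be the first condition in $E_n\cap\M$ such that $r_{n+1}\le r_n$ and $r_{n+1}\rest\beta_n\in g_n$. It exists because $g_n$ is generic. Choose $g_{n+1}$ at random according to
\[
m^{\beta_{n+1}}_{g_n,\ r_{n+1}\rest\beta_{n+1}}.
\]
Almost surely $r_{n+1}\rest\beta_{n+1}\in g_{n+1}$, so the process can continue. The output is the filter generated by the $r_n$. It is a Borel function of the path $\langle g_n\rangle_{n\ge1}$.

\smallskip
These definitions are coded by a real and have the same meaning in all generic extensions.

\begin{claim}
Let $\alpha\le\beta$, let $q\in\Poset_\alpha$, and let $\dot p$ and $\dot B$ be $\Poset_\alpha$-names. Suppose that $q$ forces the following:
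\begin{itemize}
\item $\dot g=\dot G_\alpha\cap\M$ belongs to $\G_\alpha$;
\item $\dot p\in\Poset_\beta\cap\M$ and $\dot p\rest\alpha\in\dot g$;
\item $\dot B\subseteq\G_\beta$ is Borel and $m^\beta_{\dot g,\dot p}(\dot B)>0$.
\end{itemize}
Then there is $q'\in\Poset_\beta$ such that $q'\rest\alpha=q$ and $q'\Vdash\dot p\in\dot G_\beta\cap\M\in\dot B$.
\end{claim}

The proof is by induction on $\beta$, and the case $\beta=\alpha$ is trivial. By shrinking $\dot B$ it may be assumed that all of its members contain $\dot p$.

Let $\beta=\gamma+1>\alpha$. In $V[G_\alpha]$ let $B'$ be the set of $g'\in\G_\gamma$ for which the set of $z$ giving an output in $B$ has positive measure. By Fubini's Theorem $B'$ is Borel and $m^\gamma_{g,p\rest\gamma}(B')>0$. The induction hypothesis gives $q''\in\Poset_\gamma$ such that $q''\rest\alpha=q$ and $q''$ forces that $\dot p\rest\gamma\in\dot G_\gamma\cap\M\in\dot B'$.

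Work in $V[G_\gamma]$, where $q''\in G_\gamma$, and let $g'=G_\gamma\cap\M$. Then $\M[g']$ is isomorphic to $\M[G_\gamma]\prec\mathsf H(\chi)^{V[G_\gamma]}$. So the tree built in $\M[g']$ corresponds to a genuine fusion tree for $\Q(\U_\gamma)$. Choose a closed set $C\subseteq A$ of positive measure, all of whose members take the value $*$ infinitely often and give an output in $B$. This property of $C$ is $\mathbf\Pi^1_1$ and so persists in further extensions. By Theorem~\ref{attain} some condition of $\Q(\U_\gamma)$ forces that, for some $z\in C$, the generic filter contains every $p_{z\rest n}$. These conditions already generate an $\M[G_\gamma]$-generic filter, and so $G_\beta\cap\M$ is the output corresponding to $(g',z)$. Obtain $q'$ by appending to $q''$ a name for this condition.

Now let $\beta>\alpha$ be a limit. In $V[G_\alpha]$ the paths with output in $B$ form a Borel subset of $\prod_{n\ge1}\G_{\beta_n}$ of positive probability. Let $C$ be a compact subset of it which also has positive probability. Call a finite path $\langle g_1,\dots,g_n\rangle$ \emph{promising} if the process, when continued from it, produces a member of $C$ with positive probability. The empty path is promising. If $\langle g_1,\dots,g_n\rangle$ is promising then, by Fubini's Theorem, the $g_{n+1}$ which extend it to a promising path form a Borel set of positive measure for the next step of the process.

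The induction hypothesis can therefore be applied repeatedly. It gives $q_n\in\Poset_{\beta_n}$ such that $q_0=q$ and $q_{n+1}\rest\beta_n=q_n$, and such that $q_n$ forces
\[
\langle\dot G_{\beta_j}\cap\M\rangle_{1\le j\le n}\text{ is promising and }\dot r_n\rest\beta_n\in\dot G_{\beta_n}.
\]
Let $q'=\bigcup_nq_n$, extended trivially to $\beta$, and let $G_\beta$ be generic with $q'\in G_\beta$. Every initial segment of the path $\langle G_{\beta_n}\cap\M\rangle_{n\ge1}$ extends to a member of $C$. Since $C$ is closed, the path itself is in $C$, and so its output is in $B$. For each $n$ and all $j\ge n$ one has $r_n\rest\beta_j\in G_{\beta_j}$, because $r_j\le r_n$. The support of $r_n$ is contained in $\M\cap\beta$, and hence $r_n\in G_\beta$. The filter generated by the $r_n$ is $\M$-generic and contained in $G_\beta$, so it is equal to $G_\beta\cap\M$. This proves the claim.

\smallskip
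Finally, each $g\in\G_\kappa$ evaluates $\dot r$ as an element $\dot r[g]$ of $2^\omega$, and this evaluation is continuous. Let $m$ be the image under it of $m^\kappa_{g_0,p^*}$, where $g_0$ is the trivial filter on $\Poset_0$. If $m(B)=1$, apply the claim with $\alpha=0$ and $\beta=\kappa$ to the set $\{g\mid\dot r[g]\in B\}$. The resulting condition forces that $p^*\in\dot G$ and $\dot r\in B$, and so some extension of $p^*$ forces that $\dot r\in B$.
\end{proof}

\subsection{Application to nowhere dense ultrafilters}
The two lemmas of this subsection follow the arguments of \cite{ShNWD} and \cite{RS}.

\begin{lemma}\label{cover}
Let $V[G]$ be an extension of $V$ by a partial order with the Sacks Property, and let $Z\in V[G]$ be a nowhere dense subset of $2^\omega$. Then there are in $V$ a partition $\{J_i\}_{i\in\omega}$ of $\omega$ into consecutive finite intervals and a sequence of functions $t_i:J_i\to2$ such that no element of $Z$ extends any $t_i$.
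\end{lemma}
\begin{proof}
For each $n$ there is a function on some interval $[n,n')$ which no element of $Z$ extends; to find it, deal with the $2^n$ possible beginnings one after another. The extension is $\omega^\omega$-bounding. So there are a partition $\{I_l\}_{l\in\omega}\in V$ of $\omega$ into consecutive intervals and, in $V[G]$, functions $s_l:I_l\to2$ which no element of $Z$ extends.

Group the $I_l$ into consecutive intervals $J_i$, where $J_i$ is the union of $i+1$ of them. By the Sacks Property there is a sequence in $V$ which lists, for each $i$, some $i+1$ functions from $J_i$ to $2$, one of which is $\bigcup\{s_l\mid I_l\subseteq J_i\}$. Let $t_i$ agree with the $j$-th of these functions on the $j$-th of the intervals making up $J_i$. Then each $t_i$ extends some $s_l$.
\end{proof}

\begin{lemma}\label{kill}
Let $0=n_0<n_1<\cdots$ and let $t_i:[n_i,n_{i+1})\to2$ for each $i$. Then $\Q(\U)$ forces that there is $Y\in\U$ such that, for each $k\in Y$, the real $F_{\dot G}(k)$ extends some $t_i$.
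\end{lemma}
\begin{proof}
Let $(K,d)$ be a condition. Define $e(j)=0$ for $j<n_1$, and $e(j)=n_i$ for $n_{i+1}\le j<n_{i+2}$. The fibres of $e$ are finite, so $e\circ d$ is a frame. Let
\[
K'=\{F\in K\mid t_i\subseteq F(k)\text{ whenever }n_{i+1}\le d(k)<n_{i+2}\}.
\]
Given $w\in W$, choose $w'\in W$ such that $w'(j)\supseteq w(n_i)\cup t_i$ for $n_{i+1}\le j<n_{i+2}$. A point of $K$ realizing $w'$ along $d$ belongs to $K'$ and realizes $w$ along $e\circ d$. Hence $(K',e\circ d)$ is a condition below $(K,d)$. It forces that $Y=\{k\mid d(k)\ge n_1\}$ is as required.
\end{proof}

\begin{corol}\label{main}
If $\mathrm{ZFC}$ is consistent then it is consistent that there are no nowhere dense ultrafilters and there is a medial limit which is a P-measure and extends asymptotic density.
\end{corol}
\begin{proof}
Let $V$ satisfy the Continuum Hypothesis and $\diamondsuit$ on the ordinals below $\omega_2$ of cofinality $\omega_1$. Form a countable support iteration $\Poset_{\omega_2}$ of partial orders $\Q(\dot\U_\alpha)$. Here $\dot\U_\alpha$ is the $\Poset_\alpha$-name for an ultrafilter supplied by the diamond sequence if it supplies one, and any such name otherwise. Let $G$ be generic. The iterands are proper and of size $\mathfrak c$. So the iteration is proper, has the $\aleph_2$-chain condition, and preserves the Continuum Hypothesis at all intermediate stages.

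By Theorems~\ref{iter} and \ref{pres}, any Mokobodzki sequence of $V$ remains one in $V[G]$. Lemma~\ref{getmeasure} then provides the measure.

Let $\U$ be an ultrafilter in $V[G]$. By the usual reflection argument, as in \cite{ShNWD,RS}, there is $\alpha<\omega_2$ such that $\U\cap V[G_\alpha]=\U_\alpha$. Let $F:\omega\to2^\omega$ be the function added by $\Q(\U_\alpha)$. The Sacks Property is preserved by countable support iterations of proper partial orders \cite[Chapter~VI]{PIF}. So, by Corollary~\ref{sacks}, $V[G]$ is an extension of $V[G_\alpha]$ with the Sacks Property.

Let $Z\in V[G]$ be nowhere dense. Lemma~\ref{cover} gives a sequence $\{t_i\}_{i\in\omega}\in V[G_\alpha]$ such that no element of $Z$ extends any $t_i$. Lemma~\ref{kill} then gives $Y\in\U_\alpha\subseteq\U$ with $F[Y]\cap Z=\varnothing$. Thus $F^{-1}(Z)\notin\U$ for every nowhere dense $Z$, and so $\U$ is not nowhere dense.
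\end{proof}

\subsection{Comparison with the earlier partial orders}
A condition of the partial order of \cite{RS} also determines a frame and a full closed set. However, every bit outside the freely chosen strings is a constant. Lemma~\ref{perm} uses the additional freedom of Definition~\ref{poset}. Writing a string on a large class of integers disturbs the distribution of strings, and the permutation $\pi_i$ restores it by making the opposite change elsewhere. The bits which absorb this change depend on the string that was written, and this is not possible in the earlier partial orders. The proof given here therefore does not decide the following.

\begin{quest}
Is there a P-measure in the model of \cite{ShNWD}, or in the model of \cite[\S2]{RS}?
\end{quest}

\subsection{Final remarks}
The implication opposite to the one refuted by Corollary~\ref{main} also fails, by known arguments; compare \cite[Proposition~7.17]{BCM}. Start with a model without P-measures \cite{Mekler} and add $\kappa$ random reals, where $\kappa=\kappa^{\aleph_0}$. Then $\mathrm{cof}(\mathcal M)=\mathfrak c$, so there are nowhere dense ultrafilters by \cite{Brendle}. Suppose that some condition forced $\dot\mu$ to be a P-measure. Since the measure algebra is ccc and $\omega^\omega$-bounding, each decreasing sequence in the ground model has a single ground model pseudo-intersection which is forced to have the right measure. The expected value of $\dot\mu$ on that condition would then be a P-measure in the ground model. So neither of the two weakenings of P-points implies the existence of the other.

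Corollary~\ref{silver} settles one of the two for the Silver model, but says nothing about the other.

\begin{quest}
Is there a nowhere dense ultrafilter in the Silver model?
\end{quest}

Both a P-point and the filter of sets of measure $1$ of a P-measure are non-meagre P-filters. It should be stressed that the methods of this paper do not address the most basic problem in the area, which goes back to \cite{JMPS}.

\begin{quest}
Does $\mathrm{ZFC}$ prove that there is a non-meagre P-filter?
\end{quest}

\end{document}
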